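\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{theoremA}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Aut}{\mathrm{Aut}}
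\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cok}{\mathrm{cok}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title[A direct proof of the strong Stark conjecture for odd characters]
{The strong Stark conjecture\\ for totally odd characters:\\ a direct proof away from $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nickel's theorem that, away from $2$, totally odd
characters satisfy the strong Stark conjecture. Earlier proofs pass through the
theorem of Dasgupta and Kakde on the Brumer--Stark conjecture. We replace that
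theorem by one congruence for an Eisenstein series of weight one and one
computation of a Fitting ideal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a CM-field that is abelian over a totally real field $K$, and let
$L^+$ be its maximal real subfield. Write $\cl_L$ for the class group of $L$ and
$\mu_L$ for its group of roots of unity. The class number formulae for $L$ and
$L^+$ give
\begin{equation} \label{eqn:CNF} \tag{$\ast$}
	\prod_{\chi \text{ odd}} L(0,\chi) = 2^a \, \frac{|\cl_L|}{|\cl_{L^+}| \cdot |\mu_L|}
\end{equation}
for some integer $a$, where $\chi$ runs over the odd linear characters of
$\Gal(L/K)$. One expects such a formula to hold one character at a time.
Chinburg's strong Stark conjecture \cite{Chinburg}, recalled in
\S\ref{sec:conjecture}, makes this precise for arbitrary Artin characters.
Our aim is a direct proof of the main theorem of Nickel's article \cite{Nickel}.

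\begin{theoremA}[Nickel] \label{thm:main}
	For every odd prime $p$, every totally odd Artin character of a totally real
	number field satisfies the $p$-part of the strong Stark conjecture.
\end{theoremA}

Formula \eqref{eqn:CNF} and an induction argument of Ritter and Weiss \cite{RW}
reduce this to the following inequality. Here $M^{\check\chi}$ is the
$\chi^{-1}$-component of the $p$-part of $M$, and $\ell$ denotes the $p$-adic
valuation of the Fitting ideal.

\begin{theoremA} \label{thm:inequality}
	Let $p$ be an odd prime and $K$ a totally real number field. Let $\chi$ be a
	totally odd linear character of $G_K$ of order prime to $p$, and let $L$ be the
	field that it cuts out. Then
	\[
		\ell(\cl_L^{\check\chi}) - \ell(\mu_L^{\check\chi}) \geq v_p(L(0,\chi)).
	\]
\end{theoremA}

All the difficulty lies in Theorem \ref{thm:inequality}. The classical approach is
descent from Wiles' main conjecture \cite{Wiles90}, but it is obstructed by
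trivial zeros when $\chi(\fp) = 1$ for primes $\fp \mid p$; see
\cite[Remark 9.5]{BKS}. Both proofs in \cite{Nickel} therefore quote the
equivariant Fitting ideal formulae of Dasgupta and Kakde \cite{DK}. Later work on
the minus part of the equivariant Tamagawa number conjecture also starts from
these formulae or from their extension to $p=2$; see the introduction of
\cite{DKSW-Z}.

We prove Theorem \ref{thm:inequality} by Ribet's method \cite{Ribet}, without
using any of these results. The weight one Eisenstein series attached to $\chi$
has constant terms of two kinds, proportional to $L(0,\chi)$ and to
$L(0,\check\chi)$. Normally one has to dispose of both in order to obtain a cusp
form. In \cite{DK} the cusp form must moreover satisfy extra congruences that
reflect the trivial zeros. Our observation is that \emph{the constant terms of
the second kind may be left in place}. They add to the Hecke algebra a single
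component whose Galois representation is reducible. On this component the ordinary
line is fixed by complex conjugation, and this can take over the role of
irreducibility. The same short construction then works for every $\chi$, with or
without trivial zeros. We need no extra congruences, group ring valued forms,
Ritter--Weiss modules, Deligne--Ribet congruences or Iwasawa theory.

We have not found this observation in the literature, but the techniques around it
are due to others. Fitting ideals entered Ribet's method in \cite{MW}. Products
with a weight one Eisenstein series are used in \cite{Wiles90, DDP, DK}, and our
smoothed series $W$ and auxiliary forms $V$ and $H$ follow \cite{DK}. The argument
in \S\ref{sec:proof} is a variant of the one in \cite{DK}. Its closest relative is
the Ribet lemma of Dasgupta, Kakde, Silliman and Wang \cite[Theorem 2.1]{DKSW},
which assumes that every component is irreducible; our way of handling a line in
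special position also occurs in \cite[\S 2.4]{DKSW}. The reductions in
\S\S\ref{sec:conjecture}--\ref{sec:ray} follow \cite{RW, Nickel} in outline, and
we prove them in full.

Apart from class field theory, formula \eqref{eqn:CNF} and the classical facts in
Theorem \ref{thm:formalism}, we rely on the general results on Hilbert modular
forms stated in \S\ref{subsec:known}. None of the latter bounds a class group, and
all of them are used in \cite{DK} as well. The second theorem of \cite{Nickel}, on
the equivariant Tamagawa number conjecture, is not treated here.

\subsection*{Notation and conventions}
Throughout, $p$ is an odd prime and $K$ is a totally real field with absolute
Galois group $G_K$. We fix a complex conjugation $j \in G_K$ and write
$\kappa: G_K \to \Z_p^{\times}$ for the cyclotomic character. An Artin character
$\chi$ is totally odd if all complex conjugations act as $-1$ in the underlying
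representation. Its contragredient is $\check\chi$, and $L_{\chi}$ is the field that
it cuts out. Frobenius elements are arithmetic. For linear $\chi$ we put
$\chi(\fq) := \chi(\Frob_{\fq})$ if $\chi$ is unramified at $\fq$, and
$\chi(\fq) := 0$ otherwise. The absolute norm is denoted by $N$.

We identify $\C$ with an algebraic closure $\Q_p^c$ of $\Q_p$ by an arbitrary
isomorphism and let $v_p$ be the valuation with $v_p(p) = 1$. We let $\cO$ be the
ring of integers of a finite extension $F$ of $\Q_p$, which we enlarge when
necessary. For a finite $\cO$-module $M$ we set $\ell(M) := v_p(\Fitt_{\cO}(M))$;
this is unchanged by extension of scalars. If $G$ is abelian of order prime to $p$
and $\psi$ is a linear character of $G$, then $M^{\psi}$ is the $\psi$-eigenspace
of $\cO \otimes_{\Z} M$. It is an exact functor of the $G$-module $M$.

For finitely generated modules over a noetherian commutative ring, the initial
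Fitting ideal commutes with base change, grows under surjections and lies in the
annihilator. Moreover, $\Fitt(M') \Fitt(M/M') \subseteq \Fitt(M)$ for
$M' \subseteq M$. See \cite[Chapter 3]{Northcott}.

\section{The conjecture} \label{sec:conjecture}

\subsection{Regulators and the $q$-index}
Let $\chi$ be a character of $G = \Gal(L/K)$, where $L/K$ is finite Galois. Take a
finite set $S$ of places of $K$ that includes the archimedean and the ramified
places, and such that the primes above $S$ generate $\cl_L$. Let $X$ be the group
of divisors of degree zero supported on the places of $L$ above $S$. The map
$\epsilon \mapsto -\sum_w \log|\epsilon|_w \, w$ induces an isomorphism
$\lambda_S: \C \otimes \cO_{L,S}^{\times} \to \C \otimes X$. Choose a $G$-injection
$\phi: X \to \cO_{L,S}^{\times}$. Let $M$ be an $R[G]$-lattice with character
$\check\chi$, where $R$ is the ring of integers of a large number field. Put
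\[
	A(\chi) := \det\bigl(\lambda_S \circ \phi \mid \Hom_{R[G]}(M, \C \otimes X)\bigr)
	\big/ L_S^{\ast}(0,\chi),
\]
where $L_S^{\ast}(0,\chi)$ is the leading coefficient at $s=0$ of the Artin
$L$-series without its Euler factors in $S$. The $q$-index $q(\check\chi)$ is the
fractional ideal $\Fitt_R(\cok) \Fitt_R(\ker)^{-1}$ attached to the composite
\[
	\Hom_R(M, R \otimes X)_G \xrightarrow{\ \sum_{g \in G} g\ } \Hom_R(M, R \otimes X)^G
	\xrightarrow{\ \phi\ } \Hom_R(M, R \otimes \cO_{L,S}^{\times})^G.
\]

\begin{conj}[Strong Stark] \label{conj:strong-Stark}
	One has $A(\chi^{\sigma}) = A(\chi)^{\sigma}$ for all $\sigma \in \Aut(\C)$,
	and $A(\chi)$ generates $q(\check\chi)$.
\end{conj}

Part (i) of the next result is due to Siegel \cite{Siegel}; see
\cite[Chapitre III, \S 1]{Tate}. Part (ii) is the standard formalism of the
conjecture; see \cite[Chapitre I, \S 7 and Chapitre II, \S 6]{Tate} and
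\cite{Chinburg, RW}.

\begin{theorem} \label{thm:formalism}
	For totally odd characters $\chi$ the following hold.
	\begin{enumerate}
	\item[(i)] $A(\chi^{\sigma}) = A(\chi)^{\sigma}$ for all $\sigma \in \Aut(\C)$.
	\item[(ii)] The fractional ideal $A(\chi) q(\check\chi)^{-1}$ is independent of
	$L$, $S$, $\phi$ and $M$. It takes sums of characters to products, is invariant
	under induction, and is compatible with Galois conjugation of $\chi$.
	\end{enumerate}
\end{theorem}

For totally odd $\chi$ we define the \emph{defect}
\[
	\delta(\chi) := v_p(A(\chi)) - v_p(q(\check\chi)) \in \Q.
\]
It is additive, invariant under induction, and invariant under
$\Gal(\Q_p^c/\Q_p)$. As the identification of $\C$ with $\Q_p^c$ varies, $v_p$ runs
through all primes of $\Q(\chi)$ above $p$. So Theorem \ref{thm:main} asserts that
$\delta$ always vanishes.

\subsection{Reduction to characters of order prime to $p$}

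\begin{prop} \label{prop:reduction}
	Suppose that, over every totally real field, $\delta$ vanishes on the totally
	odd linear characters of order prime to $p$. Then Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
	Let $\chi$ be totally odd and $G = \Gal(L_{\chi}/K)$, so that $j$ is central in
	$G$. Artin's induction theorem for $G/\langle j \rangle$ gives
	$1_G = \sum_U a_U \Ind_U^G 1_U$ with $a_U \in \Q$, where $j \in U$ and
	$U/\langle j \rangle$ is cyclic. Hence $\delta(\chi) = \sum_U a_U \delta(\chi|_U)$.
	Each $U$ is abelian and has a totally real fixed field, so we may assume that
	$\chi$ is linear.

	Write $\chi = \chi' \psi$, where $\chi'$ has order prime to $p$ and $\psi$ has order
	$p^m > 1$. Let $K_i$ be the subextension of $L_{\psi}/K$ of degree $p^i$; it is
	totally real as $p$ is odd. Since $\Q_p(\chi')/\Q_p$ is unramified, the conjugates
	of $\chi$ over $\Q_p$ are the $\chi'\psi^t$ with $t \in (\Z/p^m\Z)^{\times}$. Their sum is
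	the difference of the characters induced from $\chi'|_{G_{K_m}}$ and from
	$\chi'|_{G_{K_{m-1}}}$. Thus
	\[
		(p^m - p^{m-1}) \, \delta(\chi)
		= \delta(\chi'|_{G_{K_m}}) - \delta(\chi'|_{G_{K_{m-1}}}) = 0. \qedhere
	\]
\end{proof}

\section{Class groups and ray class groups} \label{sec:ray}

\subsection{A formula for the defect}

\begin{lemma} \label{lem:defect}
	Let $L/K$ be an abelian CM-extension of degree prime to $p$, and let $\chi$ be an
	odd linear character of its Galois group. Then
	\[
		\delta(\chi) = \ell(\cl_L^{\check\chi}) - \ell(\mu_L^{\check\chi}) - v_p(L(0,\chi)).
	\]
\end{lemma}

\begin{proof}
	Let $Y$ be the free abelian group on the finite places of $L$ above $S$, and
	$\dv: \cO_{L,S}^{\times} \to Y$ the divisor map. As $\chi$ is odd, we have
	$X^{\check\chi} = Y^{\check\chi}$ and
	$(\cO_L^{\times})^{\check\chi} = \mu_L^{\check\chi}$. This gives an exact sequence
	\[
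		0 \to \mu_L^{\check\chi} \to \cok(\phi)^{\check\chi} \to
		\cok(\dv \circ \phi)^{\check\chi} \to \cl_L^{\check\chi} \to 0.
	\]
	Since $p \nmid [L:K]$, we have $v_p(q(\check\chi)) = \ell(\cok(\phi)^{\check\chi})$.
	So the determinant $\Delta$ of $\dv \circ \phi$ on $Y^{\check\chi}$ satisfies
	\[
		v_p(\Delta) - v_p(q(\check\chi)) = \ell(\cl_L^{\check\chi}) - \ell(\mu_L^{\check\chi}).
	\]
	The module $Y^{\check\chi}$ has one basis vector for each prime $\fq \in S$ with
	$\chi(\fq) = 1$. In this basis $\lambda_S$ is $\dv$ followed by the diagonal matrix
	with entries $f_{\fq} \log N(\fq)$, where $f_{\fq}$ is the residue degree in $L/K$.
	The factor $1 - \chi(\fq) N(\fq)^{-s}$ has leading coefficient $\log N(\fq)$ if
	$\chi(\fq) = 1$, and $1 - \chi(\fq)$ otherwise. As $L(0,\chi) \neq 0$, we obtain
	\[
		A(\chi) = \frac{\Delta}{L(0,\chi)} \prod_{\fq \in S, \ \chi(\fq) = 1} f_{\fq}
		\prod_{\fq \in S, \ \chi(\fq) \neq 1} (1 - \chi(\fq))^{-1}.
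	\]
	Both products are $p$-adic units because $p \nmid [L:K]$.
\end{proof}

\begin{lemma} \label{lem:2-implies-1}
	Theorem \ref{thm:main} follows from Theorem \ref{thm:inequality}.
\end{lemma}

\begin{proof}
	Let $L/K$ be as in Lemma \ref{lem:defect} and let $\chi$ run over its odd linear
	characters. That lemma and \eqref{eqn:CNF} give $\sum_{\chi} \delta(\chi) = 0$.
	Theorem \ref{thm:inequality} and the same lemma for $L_{\chi}/K$ give
	$\delta(\chi) \geq 0$. So each $\delta(\chi)$ vanishes, and Proposition
	\ref{prop:reduction} applies.
\end{proof}

\subsection{An auxiliary prime}
From now on $\chi$ and $L = L_{\chi}$ are as in Theorem \ref{thm:inequality}. Let
$\ff$ be the finite part of the conductor of $\chi$. Choose any prime
$\fl \nmid p\ff$ of $K$ and put
\[
	\fn := p \ff \fl, \qquad \theta := (1 - \chi(\fl) N(\fl)) \, L(0,\chi) \neq 0.
\]
Let $\mathfrak M$ be the product of the primes of $L$ that divide $\fn$ but not $p$.
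Let $C$ be the $\check\chi$-component of the ray class group of $L$ modulo
$\mathfrak M$.

\begin{lemma} \label{lem:ray}
	Theorem \ref{thm:inequality} holds for $\chi$ if $\ell(C) \geq v_p(\theta)$.
\end{lemma}

\begin{proof}
	Roots of unity of $p$-power order remain distinct modulo the primes above $\fl$,
	so the sequence
	\[
		0 \to \mu_L^{\check\chi} \to ((\cO_L/\mathfrak M)^{\times})^{\check\chi}
		\to C \to \cl_L^{\check\chi} \to 0
	\]
	is exact. Inertia groups act trivially on residue fields, so the primes dividing
	$\ff$ do not contribute to the second term. The primes above $\fl$ contribute the
	$\check\chi$-component of $\Z[\Gal(L/K)]/(\Frob_{\fl} - N(\fl))$, which is
	$\cO/(1 - \chi(\fl) N(\fl))$. Now apply $\ell$.
\end{proof}

There is nothing to prove if $v_p(\theta) \leq 0$, so we assume that $v_p(\theta) > 0$.

\section{Hilbert modular forms}

\subsection{General notation}
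We use the conventions of \cite{Shimura} and \cite[\S 2]{DK-const}. Let $\fd$ be the
different of $K$, and let the ideals $\ft_{\lambda}$ represent the narrow ideal classes.
The space $M_k(\fn,\chi)$ of forms of parallel weight $k$, level $\fn$ and nebentype
$\chi$ consists of tuples $g = (g_{\lambda})$. Their $q$-expansions are
\[
	N(\ft_{\lambda})^{-k/2} g_{\lambda}(z) = c_{\lambda}(0,g) +
	\sum_{0 \ll \nu \in \ft_{\lambda}} c(\nu \ft_{\lambda}^{-1}, g) \exp(2\pi i \tr(\nu z)).
\]
For primes $\fq \nmid \fn$ and $\fp \mid p$ the Hecke operators are given by
\[
	c(\fm, T_{\fq} g) = c(\fm\fq, g) + \chi(\fq) N(\fq)^{k-1} c(\fm/\fq, g), \qquad
	c(\fm, U_{\fp} g) = c(\fm\fp, g),
\]
where $c(\fm/\fq,g) = 0$ if $\fq \nmid \fm$. Let $U_p$ be the product of operators
$U_{\fp}$ for which $c(\fm, U_p g) = c(p\fm, g)$. Hida's idempotent
$e := \lim_t U_p^{t!}$ projects onto the part of $M_k(\fn,\chi)$ where all $U_{\fp}$
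have unit eigenvalues. It is a polynomial in $U_p$.

We call $g$ \emph{integral} if $c(\fm,g) \in \cO$ for all non-zero integral ideals
$\fm$; no condition is put on the constant terms. The operators $T_{\fq}$, $U_{\fp}$
and $e$ preserve integrality. We write $g \equiv 0 \bmod \theta$ if $\theta^{-1} g$
is integral.

Every cusp is represented by a pair $\cA = (A, \lambda)$, where $A \in \GL_2^+(K)$ has
first column $(\alpha, \gamma)$ with $\alpha\gamma \neq 0$. Put
\[
	\fb := \alpha \cO_K + \gamma (\ft_{\lambda} \fd)^{-1}, \qquad
	\fa := \alpha \fb^{-1}, \qquad \fc := \gamma (\ft_{\lambda} \fd \fb)^{-1},
\]
so that $\fa$ and $\fc$ are coprime integral ideals. The normalized constant term
$c_{\cA}(g)$ is the constant term of $g_{\lambda}|_k A$ multiplied by
$N(\det A)^{k/2} N(\ft_{\lambda})^{-k/2} N(\fb)^{-k}$. It is multiplicative in $g$, and
the $c_{\lambda}(0,g)$ are among the $c_{\cA}(g)$. We call $\cA$ \emph{$p$-unramified} if
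$\ord_{\fp}(\fc) \geq \ord_{\fp}(\fn)$ for all $\fp \mid p$.

\subsection{Results from the literature} \label{subsec:known}
For odd $k \geq 1$ let $E_k = E_k(\chi,1)$ be the Eisenstein series in $M_k(\ff,\chi)$ with
\[
	c(\fm, E_k) = \sum_{\fr \mid \fm} \chi(\fm/\fr) N(\fr)^{k-1}.
\]
Define $\Phi(\cA) := \sgn(N(\alpha)) \check\chi(\fa)$ if $\ff \mid \fc$, and
$\Phi(\cA) := 0$ otherwise. Define $\Psi(\cA) := \sgn(N(\gamma)) \chi(\fc)$.
The following is the case of primitive characters in \cite[Theorem 4.5]{DK-const}.

\begin{theorem} \label{thm:constant-terms}
	There are constants $u_k \neq 0$ such that for all $\cA$ one has
	\begin{align*}
		c_{\cA}(E_1) &= 2^{-[K:\Q]} L(0,\chi) \Phi(\cA) + u_1 \Psi(\cA), \\
		c_{\cA}(E_k) &= u_k \Psi(\cA) \qquad (k \geq 3).
	\end{align*}
\end{theorem}

Up to a non-zero rational factor, $u_k$ is $L(1-k,\check\chi)$ times a Gauss sum.
Its $p$-adic size will play no role.

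\begin{lemma} \label{lem:cuspidal}
	Let $k \geq 3$. If the constant terms of $g \in M_k(\fn,\chi)$ vanish at all
	$p$-unramified cusps, then $eg$ is a cusp form.
\end{lemma}

\begin{proof}
	For $g = eg$ this is \cite[Theorem 3 and \S 5]{DK-const}, so it suffices to see that
	$U_p$ preserves the hypothesis. On the component $\lambda$, the operator $U_p$ is a
	multiple of a sum of slash operators
	$\left(\begin{smallmatrix} 1 & \beta \\ 0 & p \end{smallmatrix}\right)$ with
	$\beta \in (\ft_{\lambda}\fd)^{-1}$. These replace $(\alpha,\gamma)$ by
	$(\alpha + \beta\gamma, p\gamma)$. If $\cA$ is $p$-unramified, then
	$\ord_{\fp}(\beta\gamma) > \ord_{\fp}(\alpha)$ for all $\fp \mid p$, and so the new cusp
	is again $p$-unramified.
\end{proof}

The next two statements come from the ampleness of the Hodge bundle on the minimal
compactification. They go back to Hida and to Chai, respectively. We use the
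versions of Silliman \cite[Theorems 3 and 1]{Silliman}.

\begin{theorem} \label{thm:geometry}
	\begin{enumerate}
	\item[(i)] There is a form $V_0$ of level one, trivial nebentype and weight $k_0 > 0$
	divisible by $p-1$, whose $q$-expansions and normalized constant terms are defined
	over $\Z_p$ and congruent to $1$ modulo $p$.
	\item[(ii)] Fix $\fn$, $\chi$ and $\cO$, and let $k$ be odd and sufficiently large.
	Let $g \in M_k(\fn,\chi)$ satisfy $c_{\cA}(g) \in \cO$ for all $p$-unramified $\cA$.
	Then there is an integral $H \in M_k(\fn,\chi)$ with $c_{\cA}(H) = c_{\cA}(g)$ for all
	these $\cA$.
	\end{enumerate}
\end{theorem}

For each $\fp \mid p$ we fix a decomposition group $G_{\fp} \subseteq G_K$ with inertia
subgroup $I_{\fp}$. Our last input is due to Wiles \cite[Theorems 1 and 2]{Wiles88}.
The irreducibility goes back to Ribet; see \cite[Proposition 3.1]{Taylor}.

\begin{theorem} \label{thm:Galois}
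	Let $k \geq 3$, and let $g = eg \in M_k(\fn,\chi)$ be a cuspidal eigenform for all
	$T_{\fq}$ and $U_{\fp}$. For $F$ large enough, there is a continuous irreducible
	representation $\rho: G_K \to \GL_2(F)$, unramified at the primes $\fq \nmid \fn$,
	such that $\det \rho = \chi \kappa^{k-1}$ and $\tr \rho(\Frob_{\fq})$ is the eigenvalue of
	$T_{\fq}$. For $\fp \mid p$, its restriction to $G_{\fp}$ has an unramified quotient of
	dimension one on which $\Frob_{\fp}$ acts by the eigenvalue of $U_{\fp}$.
\end{theorem}

\subsection{An Eisenstein congruence}
The form $g|\fl$ has coefficients $c(\fm, g|\fl) = c(\fm/\fl, g)$. It is defined by
$(g|\fl)_{\lambda} = N(\fl)^{-k/2} g_{\mu}|_k \diag(t,1)$, where
$\fl \ft_{\lambda} = t \ft_{\mu}$ with $t \gg 0$. We set
\[
	\Pi := \prod_{\fp \mid p} (U_{\fp} - \chi(\fp)).
\]

\begin{prop} \label{prop:congruence}
	There are an odd $k \geq 3$ with $\kappa^{k-1} \equiv 1 \bmod \theta$ and an integral
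	form $f = ef \in M_k(\fn,\chi)$ with the following properties.
	\begin{enumerate}
	\item[(i)] $(T_{\fq} - 1 - \chi(\fq)) f \equiv 0 \bmod \theta$ for all $\fq \nmid \fn$.
	\item[(ii)] $c(1, \Pi f) \equiv 1 \bmod \theta$.
	\item[(iii)] $f - eE'$ is a cusp form for some linear combination $E'$ of $E_k$ and
	$E_k|\fl$.
	\end{enumerate}
\end{prop}

\begin{proof}
	We first compute the effect of $|\fl$ on constant terms. The pair
	$\cA' := (\diag(t,1) A, \mu)$ has $\fb' = t \fb (\fa + \fc\fl^{-1})$. Hence, in weight $k$,
	\begin{align*}
		c_{\cA}(g|\fl) &= c_{\cA'}(g), & (\fa',\fc') &= (\fa, \fc\fl^{-1}) && \text{if } \fl \mid \fc, \\
		c_{\cA}(g|\fl) &= N(\fl)^{-k} c_{\cA'}(g), & (\fa',\fc') &= (\fa\fl, \fc) && \text{if } \fl \nmid \fc.
	\end{align*}
	Write $\Phi = \Phi_1 + \Phi_0$ and $\Psi = \Psi_1 + \Psi_0$, where the first summands are
	supported on $\fl \mid \fc$ and the second on $\fl \nmid \fc$. Passing from $g$ to
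	$g|\fl$ thus replaces
	\[
		\Phi \ \text{ by } \ \Phi_1 + \check\chi(\fl) N(\fl)^{-k} \Phi_0, \qquad
		\Psi \ \text{ by } \ \check\chi(\fl) \Psi_1 + N(\fl)^{-k} \Psi_0.
	\]
	By Theorem \ref{thm:constant-terms}, the form $W := E_1 - \chi(\fl) N(\fl) \, E_1|\fl$
	has constant terms
	\[
		2^{-[K:\Q]} \theta \, \Phi_1 + u_1 (1 - N(\fl)) \Psi_1 + u_1 (1 - \chi(\fl)) \Psi_0.
	\]
	These take finitely many values, which we may assume to lie in $F$.

	Take $m$ so large that $p^m$ and all $p^m c_{\cA}(W)$ lie in $\theta\cO$, and that
	Theorem \ref{thm:geometry}(ii) applies in weight $k := 1 + k_0 p^m$. Then
	$\kappa^{k-1}$ and $V := V_0^{p^m}$ are congruent to $1$ modulo $p^m$.
	Since $u_k \neq 0$ and $\check\chi(\fl) \neq N(\fl)^{-k}$, the constant terms of $E_k$
	and $E_k|\fl$ span the same space as $\Psi_1$ and $\Psi_0$. So some linear combination
	$E'$ of these two forms satisfies
	\[
		c_{\cA}(WV - E') = 2^{-[K:\Q]} \theta \, \Phi_1(\cA) + c_{\cA}(W) (c_{\cA}(V) - 1)
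		\in \theta\cO
	\]
	for all $\cA$. By Theorem \ref{thm:geometry}(ii) there is an integral $H$ such that
	the constant terms of $WV - E' - \theta H$ vanish at all $p$-unramified cusps. Put
	\[
		g := WV - \theta H, \qquad f := eg.
	\]
	Note that $E'$ has \emph{not} been subtracted. Lemma \ref{lem:cuspidal} gives (iii).

	By the choice of $m$, the form $g$ is integral and
	$c(\fm,g) \equiv c(\fm,W) \bmod \theta$ for all $\fm$. Now (i) follows from
	$T_{\fq} W = (1 + \chi(\fq)) W$ and $N(\fq)^{k-1} \equiv 1 \bmod \theta$. For
	$\fm = \prod_{\fp \mid p} \fp^{n_{\fp}}$ we have
	$c(\fm,W) = \prod_{\fp} (1 + \chi(\fp) + \dots + \chi(\fp)^{n_{\fp}})$, and hence
	$c(\fm, \Pi W) = 1$. Therefore
	$c(1, \Pi f) = \lim_t c(p^{t!}, \Pi g) \equiv 1 \bmod \theta$, which is (ii).
\end{proof}

\section{Proof of the main results} \label{sec:proof}

Let $f$ be as in Proposition \ref{prop:congruence}. The $T_{\fq}$ are simultaneously
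diagonalizable on cusp forms. On the forms arising from a given newform, $U_{\fp}$ is
annihilated by a polynomial $x^t (x^2 - \alpha x + \beta)$ with
$N(\fp)^{k-1} \mid \beta$. This has at most one unit root, counted with multiplicity,
so $U_{\fp}$ is a scalar on the image of $e$ in that space. Similarly,
$(U_{\fp} - \chi(\fp))(U_{\fp} - N(\fp)^{k-1})$ annihilates $E'$. So
$U_{\fp} \, eE' = \chi(\fp) \, eE'$, and $eE' = 0$ unless $\chi$ is unramified at all
$\fp \mid p$.

It follows that $f = f_1 + \dots + f_r$ with linearly independent eigenforms
$f_i = ef_i$ for the $T_{\fq}$ and $U_{\fp}$, each of which is cuspidal or equal to $eE'$.
Let $\T \subseteq \cO^r$ be the $\cO$-algebra generated by these operators acting on the
span of the $f_i$. The $U_{\fp}$ are units in $\T$. Define the ideal
\[
	J := \bigl(\theta, \ T_{\fq} - 1 - \chi(\fq) : \fq \nmid \fn \bigr) \subseteq \T.
\]

If $f_i$ is cuspidal, let $\rho_i$ be given by Theorem \ref{thm:Galois}. If
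$f_i = eE'$, put $\rho_i := \kappa^{k-1} \oplus \chi$. Each $\rho_i$ has determinant
$\chi\kappa^{k-1}$, so we may choose bases with $\rho_i(j) = \diag(1,-1)$. Let
$a(\sigma)$ and $d(\sigma)$ be the diagonal entries of
$\rho(\sigma) := (\rho_i(\sigma))_i \in \GL_2(F^r)$. Since $\T$ and $J$ are closed,
Chebotarev's theorem shows that $\tr\rho$ takes values in $\T$ and is congruent to
$1 + \chi$ modulo $J$. Now $2a(\sigma)$ and $2d(\sigma)$ equal
$\tr\rho(\sigma) \pm \tr\rho(j\sigma)$. Hence $a$ and $d$ take values in $\T$, and
\begin{equation} \label{eqn:diagonal}
	a \equiv 1, \qquad d \equiv \chi \pmod J.
\end{equation}

For $\fp \mid p$ let $\eta_{\fp}: G_{\fp} \to \T^{\times}$ be the unramified character with
$\eta_{\fp}(\Frob_{\fp}) = U_{\fp}$, and put $\xi_{\fp} := \chi \kappa^{k-1} \eta_{\fp}^{-1}$.
Each $\rho_i$ contains a line $D_{i,\fp}$ on which $G_{\fp}$ acts by the $i$-th component
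of $\xi_{\fp}$. For cuspidal $f_i$ this follows from Theorem \ref{thm:Galois}. For
$f_i = eE'$ we take the summand $\kappa^{k-1}$, which is the first coordinate axis
because $k$ is odd.

\begin{lemma} \label{lem:b}
	There are a continuous map $b: G_K \to F^r$ with $b(j) = 0$ and elements
	$x_{\fp} \in F^r$, for $\fp \mid p$, such that
	\begin{align}
		b(\sigma\tau) &= a(\sigma) b(\tau) + b(\sigma) d(\tau)
			&& (\sigma, \tau \in G_K), \label{eqn:global} \\
		b(\sigma) &= (\xi_{\fp}(\sigma) - a(\sigma)) \, x_{\fp}
			&& (\sigma \in G_{\fp}), \label{eqn:local}
	\end{align}
	and such that the $\T$-module $B$ generated by $b(G_K)$ and the $x_{\fp}$ is faithful.
\end{lemma}

\begin{proof}
	It suffices to find, in each component $i$, a solution for which $b$ and the $x_{\fp}$
	are not all zero.

	Suppose that $D_{i,\fp}$ is the first coordinate axis for some $\fp$. Then
	$\xi_{\fp} = a$ on $G_{\fp}$ in this component. Take $b = 0$, $x_{\fp} = 1$, and
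	$x_{\fp'} = 0$ for $\fp' \neq \fp$.

	Otherwise $f_i$ is cuspidal, and each $D_{i,\fp}$ is spanned by a column vector
	$(x_{\fp}, 1)$. Take for $b$ the upper right entry of $\rho_i$, which is not
	identically zero as $\rho_i$ is irreducible. Then \eqref{eqn:global} is matrix
	multiplication, and \eqref{eqn:local} is the first coordinate of the equation saying
	that $(x_{\fp},1)$ is an eigenvector.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:inequality}]
	Let $h$ generate $\Fitt_{\cO}(C)$. By Lemmas \ref{lem:2-implies-1} and \ref{lem:ray}
	we have to show that $\theta$ divides $h$.

	As $b(G_K)$ is compact, $B$ is finitely generated over $\cO$. It is faithful over $\T$,
	so $\Fitt_{\T}(B) = 0$. The finite module $\overline B := B/JB$ therefore satisfies
	\begin{equation} \label{eqn:Fitt-zero}
		\Fitt_{\T/J}(\overline B) = 0.
	\end{equation}
	Let $\bar b: G_K \to \overline B$ be the reduction of $b$, and let $B_0$ be the
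	$\T$-submodule generated by its values. By \eqref{eqn:diagonal}, equations
	\eqref{eqn:global} and \eqref{eqn:local} become
	\begin{align}
		\bar b(\sigma\tau) &= \bar b(\tau) + \chi(\tau) \bar b(\sigma)
			&& (\sigma, \tau \in G_K), \label{eqn:global-bar} \\
		\bar b(\sigma) &= (\chi \eta_{\fp}^{-1}(\sigma) - 1) \, \bar x_{\fp}
			&& (\sigma \in G_{\fp}). \label{eqn:local-bar}
	\end{align}

	We first bound $B_0$. By \eqref{eqn:global-bar}, the restriction of $\bar b$ to $G_L$
	is a continuous homomorphism, and
	$\bar b(\sigma\tau\sigma^{-1}) = \check\chi(\sigma) \bar b(\tau)$ for $\sigma \in G_K$
	and $\tau \in G_L$. This restriction is unramified at the primes not dividing $\fn$,
	because $\rho$ is. It is unramified above $p$ by \eqref{eqn:local-bar}, as
	$\chi\eta_{\fp}^{-1}$ is trivial on $I_{\fp} \cap G_L$. At the remaining primes it is at
	most tamely ramified, since $\overline B$ is a $p$-group. By class field theory it
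	induces a map
	\[
		C \otimes_{\cO} \T/J \longrightarrow B_0.
	\]
	This map is onto. Indeed, given $\sigma \in G_K$, write $j\sigma = \sigma j \tau$ with
	$\tau \in G_L$. Then \eqref{eqn:global-bar} and $\bar b(j) = 0$ give
	$2 \bar b(\sigma) = \bar b(\tau)$. We conclude that $h \in \Fitt_{\T/J}(B_0)$.

	The quotient $\overline B/B_0$ is generated by the classes of the $\bar x_{\fp}$. If
	$\chi$ is unramified at $\fp$, then \eqref{eqn:local-bar} for a Frobenius element shows
	that $U_{\fp} - \chi(\fp)$ annihilates the class of $\bar x_{\fp}$. If $\chi$ is ramified
	at $\fp$, this class even vanishes, because $\chi(\sigma) - 1$ is a unit for some
	$\sigma \in I_{\fp}$. Hence $\Pi \in \Fitt_{\T/J}(\overline B/B_0)$.

	Together with \eqref{eqn:Fitt-zero}, these two statements give $h\Pi \in J$. Parts (ii)
	and (i) of Proposition \ref{prop:congruence} now yield
	\[
		h \equiv c(1, h \Pi f) \equiv 0 \pmod{\theta}. \qedhere
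	\]
\end{proof}

\begin{remark}
	Lemma \ref{lem:b} shows why only one kind of constant term has to be removed. The
	Eisenstein series $E_k(1,\chi)$, whose constant terms are proportional to $\Phi$, has
	Galois representation $1 \oplus \chi\kappa^{k-1}$. Its ordinary line is the
	\emph{second} coordinate axis, so the construction would give $b = 0$ and
	$x_{\fp} = 0$ for all $\fp$. This series must therefore be excluded, and doing so
	produces the modulus $\theta$. For $E_k(\chi,1)$ the ordinary line is the first axis,
	and the element $x_{\fp}$ alone keeps $B$ faithful.
\end{remark}

\end{document}
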